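\documentclass[a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
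\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Universal Dynamics of Trimmed Branching Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider trimmed branching Brownian motion, a population of $n$ diffusing particles in which every birth triggers a death in a most crowded cell. Its hydrodynamic limit is the free obstacle problem
$$\partial_tu=\tfrac12\partial_{xx}u-\partial_x(bu)+u-\beta,$$
where $\beta$ removes mass at unit rate from the maximizers of $u(t,\cdot)$. We show that this one-dimensional equation can imitate every finite-dimensional flow. Given a Lipschitz flow on a ball of $\R^k$, we construct a time-independent step function $b$ such that a linear statistic of $u$ tracks the flow forever, with prescribed accuracy on every time window of prescribed length. In particular, solutions need not converge, and the dynamics can have positive topological entropy. On a bounded interval, we then prove that the particle system started from its unique invariant law tracks the same flow, with probability exponentially close to one. Thus the selection principle fails: the stationary particle system does not approach a stationary density.
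\end{abstract}

\section{Introduction and Main Results}

We investigate the long-time behavior of trimmed branching Brownian motion. The trimming rule was introduced for random walks by Atar, Mytnik and Wolansky~\cite{AMW}, and for Brownian particles on the line by Atar, Mytnik and Schickentanz~\cite{AMS}. Particles diffuse in a drift field and reproduce, and their number is held fixed by killing where the population is densest. Both papers identify the large-population limit on bounded time intervals as the solution of a free obstacle problem.

The ingredients of the model suggest that it should come to rest. There is a single species in a constant environment, the motion is a reversible one-dimensional diffusion, and the only nonlinearity is a monotone operator. We prove that its long-time behavior is nevertheless as varied as that of ordinary differential equations in any number of variables.

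\subsection*{The particle system}

Let $E=\R$ or $E=[-1,1]$, and let $b$ be bounded and measurable. Each of $n$ particles follows an independent copy of the diffusion $\D Y=b(Y)\D t+\D W$, which is reflected at $\pm1$ if $E=[-1,1]$. We divide $E$ into cells $[\eps j,\eps(j+1))$, $j\in\Z$. On the interval we take $1/\eps\in\N$ and add the point $1$ to the last cell.

Let $X_1(t),\dots,X_n(t)$ be the positions and $\mu^{n,\eps}_t=\frac1n\sum_i\delta_{X_i(t)}$ the empirical measure. Let $\beta^{n,\eps}_t$ be the empirical probability measure of the particles in the cells of maximal occupancy. At the times of a Poisson process of rate $n$, called events, a parent is drawn from $\mu^{n,\eps}_{t-}$ and a victim is drawn independently from $\beta^{n,\eps}_{t-}$. The victim is then moved to the position of the parent.

On $[-1,1]$ this Markov process has a unique invariant law. Indeed, no event occurs during a unit of time with probability $\e^{-n}$, which gives Doeblin's condition.

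\subsection*{The free obstacle problem}

For $E=\R$, the macroscopic equation is
\begin{equation}\label{eqn:PDE}
\dot u=\tfrac12u''-(bu)'+u-\beta,\qquad u(0,\cdot)=u_0,\qquad \beta_t\big(\{x:u(t,x)=\|u(t,\cdot)\|_\infty\}\big)=1\ \text{ for a.e.~}t.
\end{equation}
Here $\beta=\beta_t(\D x)\D t$ for a probability kernel $(\beta_t)$, and the equation is integrated in time and tested against $\CC_c^\infty(\R)$. We will use the following result, \cite[Theorem~1]{AMS}. If $u_0$ is a continuous probability density vanishing at infinity, then \eqref{eqn:PDE} has exactly one solution for which $u$ is continuous and has tails that vanish in $L^2$ and $L^\infty$, locally uniformly in time. Each $u(t,\cdot)$ is a probability density. Moreover, if the initial positions are independent with density $u_0$, then $(\mu^{n,\eps_n},\beta^{n,\eps_n}_t\D t)$ converges in probability to $(u\,\D x,\beta)$ for some sequence $\eps_n\to0$. The first component converges as a path of measures, and the second weakly on bounded time intervals.

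\subsection*{Stationary solutions and motivating questions}

The explicit solutions in \cite{AMW,AMS} are all stationary. For the drift $-a\sign(x)$ with $a$ large, there is a continuum of them~\cite{AMW}. In related models with selection, the particle system singles out one such solution: its empirical measure in equilibrium converges to that solution as $n\to\infty$. This is called a (strong) selection principle.

We ask two questions. First, does trimming drive the density, or the particle system in equilibrium, to a stationary solution? Second, if not, which motions can be produced by choosing the drift? The latter is the dynamical counterpart of the inverse problem solved in \cite[Theorem~2]{AMS}, where a stationary removal measure is prescribed.

\subsection*{Main Results}

Let $k\ge0$ and let $\Ball$ be the closed unit ball of $\R^k$. Let $V:\Ball\to\R^k$ be Lipschitz with $V(y)\cdot y\le0$ for $|y|=1$. After a cutoff and a dilation, this covers any bounded part of any locally Lipschitz vector field. We write $y(\tau)$, $\tau\ge0$, for the solution of $\dot y=V(y)$ started at $y\in\Ball$.

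An orbit will be encoded in the amplitudes of the overtones of a fast oscillation. For $\alpha,\omega>0$ and $\theta\in\R$, put
$$
S_{y,\theta}(\tau)=\frac12+\alpha\cos(\omega\tau+\theta)+\alpha\sum_{j=1}^k y_j(\tau)\cos\big((2j+1)(\omega\tau+\theta)\big).
$$
Given a window length $T$, the deviation of a function $f:[0,\infty)\to\R$ from these signals is
$$
\dev(f)=\inf_{y\in\Ball,\,\theta\in\R}\ \sup_{\tau\in[0,T]}|f(\tau)-S_{y,\theta}(\tau)|.
$$

\begin{thm}\label{thm:1}
For every $V$ there is an $\alpha>0$ with the following property. Let $\delta>0$ and $T\ge1$. Then there exist a drift $b$ which is a step function with finitely many steps and points toward the origin outside $[-1,1]$, a continuous nondecreasing $\phi:\R\to[0,1]$, constants $\omega\ge1/\delta$ and $K>0$, and probability densities $u_0^y$ supported in $[-1,1]$ and jointly continuous in $(y,x)\in\Ball\times\R$, such that the solutions $u^y$ of \eqref{eqn:PDE} and the functions $f^y(\tau)=\int\phi(x)u^y(K\tau,x)\D x$ satisfy
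$$
\sup_{\tau\in[0,T]}|f^y(\tau)-S_{y,0}(\tau)|\le\delta\qquad\text{and}\qquad\sup_{\tau_0\ge0}\ \dev\big(f^y(\tau_0+\cdot)\big)\le\delta,\qquad y\in\Ball.
$$
Both bounds persist if $u_0^y$ is replaced by any continuous probability density supported in $[-1,1]$ that is sufficiently close to it in the weak topology.
\end{thm}

The first bound says that every orbit of $V$ occurs. The second says that the solution never stops following $V$. The amplitude $\alpha$ does not depend on $\delta$, so Fourier analysis of $f^y$ over one period recovers the orbit up to an error $O(\delta)$. Already $k=0$ gives an open set of initial densities for which $u(t,\cdot)$ has no weak limit. Taking $k=1$ and a field with many attracting zeros gives any finite number of coexisting oscillatory regimes.

Theorem~\ref{thm:1} does not decide what happens if $t\to\infty$ before $n\to\infty$, since the particle system could eventually settle elsewhere. The next theorem rules this out.

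\begin{thm}\label{thm:2}
The objects in Theorem~\ref{thm:1} can be chosen such that the following also holds, for some $c,\eps_0>0$. Let $\eps\le\eps_0$ and start the particle system on $[-1,1]$ from its invariant law. Then, for all $n\ge n_0(\eps)$,
$$
\p\Big(\dev\Big(\tau\mapsto\int\phi\,\D\mu^{n,\eps}_{K\tau}\Big)>\delta\Big)\le\e^{-cn}.
$$
\end{thm}

Averaging over one period shows that, for small $\delta$ and large $n$, the variance of $\int\phi\,\D\mu^{n,\eps}_0$ under the invariant law is at least $\alpha^2/4$. So the stationary empirical measure has no deterministic limit as $n\to\infty$ and then $\eps\to0$. Nor does the stationary process approach a mixture of stationary solutions, since its paths oscillate.

Theorem~\ref{thm:1} gives an approximation on sliding windows rather than a conjugacy. This is enough to produce chaos for the equation itself, in the sense of positive topological entropy.

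\begin{thm}\label{thm:3}
There exist a step function $b$, a continuous $\phi:\R\to[0,1]$, a compact arc of initial densities and a constant $c>0$ such that, for all large $t$, the arc contains at least $\e^{ct}$ initial densities for which the functions $s\mapsto\int\phi(x)u(s,x)\D x$ have pairwise distance at least $c$ in $\CC([0,t])$.
\end{thm}

The drifts may also be taken smooth; see the end of Section~\ref{sec:wells}. We prove Theorem~\ref{thm:2} only on the interval, because our exponential estimates must hold uniformly over all configurations. The invariant law on the whole line is not treated here.

The mechanism behind the theorems is as follows. A row of potential wells, each of which leaks into the next at about the branching rate, transmits the height $h(t)$ of the obstacle with a delay. If such a row holds half of the mass and a saturated well holds the other half, conservation of mass gives $h(t)+h(t-1)\approx1$ in suitable units. All odd harmonics are neutral for this relation, so a small perturbation decides how their amplitudes evolve. We build the perturbation from further rows of small mass. Narrow wells in these rows are trimmed, and thereby compute minima of past values of $h$. Such minima are enough to approximate any feedback that we need.

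\subsection*{Related work}

Selection principles are known for the $N$-BBM~\cite{BT24}, for Brownian bees~\cite{BBNP22} and for the Fleming--Viot system with constant drift~\cite{Tou23}. Long-time convergence for the free boundary problem of the $N$-BBM is proved in~\cite{BPT25}. For trimming, \cite{AMW} observes that the equation with $b=0$ is formally a gradient flow. We borrow from that paper the use of monotonicity of the removal term, and our compartment model is a weighted finite version of its lattice equation.

Bounded solutions of local scalar parabolic equations on an interval with separated boundary conditions converge to equilibria~\cite{Zel68,Mat78}. Fiedler and Pol\'a\v{c}ik~\cite{FP90} showed that a nonlocal term allows one to prescribe the jet of a vector field on a center manifold. This is the closest antecedent of Theorem~\ref{thm:1}; see \cite{DP99} for higher dimensions and \cite{FM95} for delay equations. In those works the nonlinearity is designed to fit the vector field. In \eqref{eqn:PDE} it is fixed, and only a linear coefficient is at our disposal. Theorem~\ref{thm:2} also requires control of all solutions, which a center manifold reduction does not provide. For periodic behavior in mean-field diffusions, see \cite{Sch85,LP21}.

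Several tools below are classical. Chains of compartments as delays, and the oscillations they cause, appear in \cite{Goo65,Mac78}. The reduction of a diffusion in deep wells to a jump process goes back to Kramers; for a test function approach, see~\cite{ET16}. Lemma~\ref{lem:avg} is an instance of averaging. The final step follows the principle that small noise concentrates invariant laws on sets that pseudo-orbits cannot leave~\cite{FW,Rue81}.

\subsection*{Outline}

Section~\ref{sec:prelim} introduces compartment models and derives Theorem~\ref{thm:3} from Theorem~\ref{thm:1}. In Section~\ref{sec:wells} we approximate any compartment model by the PDE and by the particle system. Section~\ref{sec:network} constructs a compartment model that follows $V$. Theorems~\ref{thm:1} and~\ref{thm:2} are proved in Section~\ref{sec:final}.

\section{Preliminaries and Proof of Theorem~\ref{thm:3}}\label{sec:prelim}

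We write $\la f,\mu\ra=\int f\,\D\mu$ and $\osc f=\sup f-\inf f$. Let $\LL f=\frac12f''+bf'$ be the generator of $Y$ and $(P_t)$ its semigroup. For a solution of \eqref{eqn:PDE}, put $u_t=u(t,\cdot)$ and $\mu_t=u_t\,\D x$. Then
\begin{equation}\label{eqn:Duhamel}
\mu_t=\mu_sP_{t-s}+\int_s^t(\mu_r-\beta_r)P_{t-r}\,\D r,\qquad s\le t.
\end{equation}
Indeed, the particle system satisfies this identity in expectation. It passes to the hydrodynamic limit because $(r,x)\mapsto P_{t-r}f(x)$ is bounded and continuous whenever $f$ is. Iterating \eqref{eqn:Duhamel} gives $\mu_t\le\e^t\mu_0P_t$.

Keeping the initial term in the Gronwall argument of \cite[Section~5]{AMS} gives $\|u_t-\tilde u_t\|_2\le\e^{Ct}\|u_0-\tilde u_0\|_2$ for any two solutions. Together with the tail bound $\mu_t\le\e^t\mu_0P_t$, this shows that $f^y(\tau)$ in Theorem~\ref{thm:1} is jointly continuous in $(y,\tau)$.

We also need the bound
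\begin{equation}\label{eqn:heat}
\|P_tf\|_\infty\le C\big(t^{-1/2}+\|b\|_\infty+1\big)\int_E|f|\,\D x,
\end{equation}
with an absolute constant $C$. For $t\le(1+\|b\|_\infty)^{-2}$ it follows by scaling from the Gaussian upper bound for diffusions with bounded drift~\cite{Aro68}. The reflected diffusion is covered because it is the folding of a diffusion on $\R$. The semigroup property extends the bound to all $t$.

\subsection*{Compartment models}

A compartment model on $\{0,\dots,N\}$ is given by capacities $a_i>0$ and rates $q_i^\pm\in[0,3]$ for jumps from $i$ to $i\pm1$, with $q_0^-=q_N^+=0$. Let $|\cdot|$ be the $\ell^1$-norm on $\R^{N+1}$ and $\Delta$ the set of probability vectors. Define
$$
(Am)_i=m_i+q^+_{i-1}m_{i-1}+q^-_{i+1}m_{i+1}-(q_i^++q_i^-)m_i,\qquad h(m)=\max_i\frac{m_i}{a_i},\qquad \underline m=\min_im_i.
$$
Compartment $i$ is \emph{saturated} if $m_i=a_ih(m)$. Let $\BB(m)$ be the set of $\beta\in\Delta$ supported on saturated compartments. A \emph{control} is a measurable function $\xi:[0,\infty)\to\R^{N+1}$ with $\sum_i\xi_i=0$ and $|\xi|\le\frac12$. We consider
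\begin{equation}\label{eqn:ODE}
\dot m=Am+\underline m\,\xi-\beta,\qquad\beta(t)\in\BB(m(t))\ \text{ for a.e.~}t.
\end{equation}
Unless a control is mentioned, $\xi=0$.

The map $\BB$ is the subdifferential of the convex function $h$ for the scalar product $(m,m')_a=\sum_im_im_i'/a_i$. So \eqref{eqn:ODE} is a Lipschitz perturbation of a maximal monotone equation, and has a unique Lipschitz solution $\Phi^\xi_tm$ for each initial value $m$; see~\cite{Bre73}. We write $\Phi=\Phi^0$. The set $\Delta$ is preserved, because the total mass $M$ solves $\dot M=M-1$ and a negative coordinate is never trimmed. On $\Delta$ we have $h\ge1/|a|$. Hence
\begin{equation}\label{eqn:small}
\beta_i=0\qquad\text{whenever }m_i<a_i/|a|.
\end{equation}

\begin{lem}\label{lem:approx}
Let $\eta\in(0,1]$ and let $\tilde m,\tilde\beta:[0,T]\to\Delta$ be measurable with
$$
\sup_{t\le T}\Big|\tilde m(t)-\tilde m(0)-\int_0^t(A\tilde m+\underline{\tilde m}\,\xi-\tilde\beta)\D s\Big|\le\eta,\qquad\int_0^T\big(h(\tilde m)-(\tilde m,\tilde\beta)_a\big)\D t\le\eta.
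$$
Then $\sup_{t\le T}|\tilde m(t)-\Phi_t^\xi\tilde m(0)|\le C\sqrt\eta$, where $C$ depends only on $a$ and $T$.
\end{lem}

\begin{proof}
Let $(m,\beta)$ be the exact solution, and put $v(t)=\tilde m(0)+\int_0^t(A\tilde m+\underline{\tilde m}\,\xi-\tilde\beta)\D s-m(t)$. Since $|v-(\tilde m-m)|\le\eta$,
$$
\tfrac12\tfrac{\D}{\D t}(v,v)_a\le C(v,v)_a+C\eta-(\tilde m-m,\tilde\beta-\beta)_a.
$$
We have $(m,\tilde\beta)_a\le h(m)=(m,\beta)_a$ and $(\tilde m,\beta)_a\le h(\tilde m)$. So the last term, with its sign, is at most $h(\tilde m)-(\tilde m,\tilde\beta)_a$. Gronwall's lemma finishes the proof.
\end{proof}

The same computation shows that $\Phi^\xi_tm$ is continuous in $m$ and in the rates, uniformly in $\xi$ and in bounded $t$.

\begin{proof}[Proof of Theorem~\ref{thm:3}]
We use coordinates $(r\e^{2\pi\I\vartheta},p,p')$ on $\mathbb C\times\R^2$. Let $\chi\ge0$ be smooth, $1$-periodic, nonzero and supported in $[\frac18,\frac38]+\Z$. Near $Q=\{|r-1|\le\frac12,\ |p|\le2,\ |p'|\le2\}$, consider
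$$
\dot r=1-r,\qquad\dot\vartheta=1,\qquad\dot p'=\Lambda\chi(\vartheta)(\sin2\pi p-p'),\qquad\dot p=\Lambda\chi(\vartheta-\tfrac12)(p'-p).
$$
Fix $\Lambda$ so large that an orbit starting in $Q$ with $|\vartheta|\le\frac1{10}$ has both $p$ and $p'$ within $\frac1{20}$ of $\sin2\pi p(0)$ when $\vartheta$ reaches $1$. At that time $|r-1|\le\frac14$. Extend the field to a compactly supported one. Up to a dilation, which we suppress, Theorem~\ref{thm:1} applies. We take $T=3$ and $\delta$ small. The constants $C$ below do not depend on $\delta$.

For $f=f^y$, define
$$
\hat f_j(\tau)=\frac{\omega}{\pi\alpha}\int_\tau^{\tau+2\pi/\omega}f(s)\e^{-\I(2j+1)\omega s}\D s,\qquad\hat y_j=\re\Big(\hat f_j\,\overline{\hat f_0}^{\,2j+1}\Big).
$$
The map $f\mapsto\hat y=(\hat y_1,\dots,\hat y_4)$ is $C$-Lipschitz for the supremum norms. Applied to $S_{y,\theta}$, it returns the orbit $y(\cdot)$ up to an error $C/\omega\le C\delta$. Hence $|\hat y(0)-y|\le C\delta$, and on each interval of length $2$ the function $\hat y$ is within $C\delta$ of an orbit.

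Consider the arc $y=(1,p,0)$, $p\in[-1,1]$. Set $\tau_0=0$ and $\tau_{l+1}=\tau_l+1-\vartheta_l$, where $\vartheta_l\in[-\frac12,\frac12)$ is the angle of $\hat y(\tau_l)$. Let $p_l$ be the $p$-coordinate of $\hat y(\tau_l)$. By induction, $\hat y(\tau_l)\in Q$, $|\vartheta_l|\le C\delta$, the numbers $\tau_l$ and $p_l$ are continuous along the arc, and
$$|p_{l+1}-\sin2\pi p_l|\le\tfrac1{10}.$$
The function $\sin2\pi p$ takes the values $1$ and $-1$ at the endpoints of each of the intervals $I_\pm=\pm[\frac14,\frac34]$. So a subarc that $p_l$ maps onto $I_+$ or $I_-$ contains subarcs that $p_{l+1}$ maps onto $I_+$ and onto $I_-$. Thus $(p_1,\dots,p_M)$ realizes all $2^M$ itineraries through $I_\pm$.

Suppose that two points of the arc give functions $\hat y$ and $\hat y^*$ within distance $\frac1{100}$ on $[0,2M+2]$. Then their continuously lifted angles differ by at most $\frac1{100}$ there. These angles advance at nearly unit speed, and equal $l+O(\delta)$ at $\tau_l$ and $\tau_l^*$ respectively. Hence $|\tau_l-\tau^*_l|\le\frac1{20}$ for $l\le M$. Since $p$ is constant along orbits while $|\vartheta-l|\le\frac18$, we get $|p_l-p_l^*|<\frac12$, so the itineraries agree. Different itineraries therefore give functions $f^y$ at distance at least $1/(100C)$ on $[0,2M+3]$.
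\end{proof}

\section{From Wells to Compartments}\label{sec:wells}

Fix a compartment model in which all rates other than $q_0^-$ and $q_N^+$ are positive, and a time horizon $T$. We realize the compartments as wells whose width is governed by a small parameter $\ell$. Unless stated otherwise, constants $C$ and terms $o(1)$ as $\ell\to0$ depend only on the model and on $T$.

Choose $p_i>0$ with $g_i:=p_iq_i^+=p_{i+1}q_{i+1}^-$. We partition $\R$ into consecutive intervals $J_0,\dots,J_N$ containing points $0=x_0<\dots<x_N$, and set
$$
b(x)=-\frac{\sign(x-x_i)}{\ell a_i},\qquad\varpi(x)=\frac{p_i}{\ell a_i}\exp\Big(-\frac{2|x-x_i|}{\ell a_i}\Big),\qquad x\in J_i.
$$
The points and intervals are determined by requiring that, at the common endpoint of $J_i$ and $J_{i+1}$, the function $\varpi$ is continuous with value $\ell g_i(a_i+a_{i+1})$. Then $I=[x_0,x_N]$ has length $O(\ell\log\frac1\ell)$, and $\LL f=(\varpi f')'/(2\varpi)$. Direct integration gives
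\begin{equation}\label{eqn:res}
\Big|\int_{x_i}^x\frac2\varpi\Big|\le\frac{\ell a_i}{\varpi(x)}\quad\text{for }x\in J_i,\qquad\int_{x_i}^{x_{i+1}}\frac2\varpi=\frac1{g_i}+o(1).
\end{equation}
For $0\le i<N$, let $\sigma_i$ be the $\CC^1$ function that equals $0$ to the left of $x_i$, equals $1$ to the right of $x_{i+1}$, and in between satisfies
$$\tfrac12\varpi\sigma_i'=\tilde g_i\min\{1,\dist(\cdot,\{x_i,x_{i+1}\})/\ell\}.$$
By \eqref{eqn:res}, the normalizing constant is $\tilde g_i=g_i+o(1)$. We have
\begin{equation}\label{eqn:Lsigma}
\LL\sigma_i=\frac{\tilde g_i}{\ell\varpi}\big(\1_{[x_i,x_i+\ell]}-\1_{[x_{i+1}-\ell,x_{i+1}]}\big).
\end{equation}
Since the rates are at most $3$, for small $\ell$ this is bounded by a constant that depends on $a$ only.

Put $\sigma_{-1}=1$, $\sigma_N=0$ and $\phi_i=\sigma_{i-1}-\sigma_i$. These functions form a partition of unity with $\phi_i(x_i)=1$, and $\phi_N$ is nondecreasing. By \eqref{eqn:res},
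\begin{equation}\label{eqn:off}
\varpi\phi_i\le C\ell\,\1_I\qquad\text{outside }J_i.
\end{equation}
To a probability measure $\mu$ we attach the vector $m(\mu)=(\la\phi_i,\mu\ra)_i\in\Delta$.

We drop the superscripts $n,\eps$ from now on. For a control $\xi$, let $\p^\xi$ be the law of the particle system in which the parent is drawn from the probability measure
$$
\mu^\xi_t=\Big(1+\sum_j\frac{\underline m}{m_j}\,\xi_j(t)\phi_j\Big)\mu_{t-},\qquad m=m(\mu_{t-}),\quad \tfrac00:=0.
$$

\begin{prop}\label{prop:wells}
Let $\eta>0$. There is a $c>0$, depending on $(a,T,\eta)$ but not on the rates, such that the following holds for all sufficiently small $\ell$.
\begin{itemize}
\item[(a)] Every solution of \eqref{eqn:PDE} with $u_0$ supported in $[-1,1]$ satisfies $|m(\mu_{s+t})-\Phi_tm(\mu_s)|\le\eta$ for all $s\ge0$ and $t\le T$.
\item[(b)] Let $E=[-1,1]$, $\eps\le\ell^2$ and $n\ge n_0(\ell,\eps)$. For every control and every initial configuration,
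$$\p^\xi\Big(\sup_{t\le T}|m(\mu_t)-\Phi_t^\xi m(\mu_0)|>\eta\Big)\le\e^{-cn}.$$
\end{itemize}
\end{prop}

It will be essential that $c$ does not depend on $\ell$, $\eps$ or the rates. The proof compares the density with the local equilibrium
$$
\bar u_m=\varpi\sum_i\frac{m_i\phi_i}{\tilde p_i},\qquad\tilde p_i=\int_E\phi_i\varpi=p_i+o(1).
$$
We have $\ell\bar u_m\le C$ and $\ell|\bar u_m'|\le C/\ell$. By \eqref{eqn:Lsigma} and \eqref{eqn:off}, uniformly in $m\in\Delta$,
\begin{gather}
\ell\bar u_m\le\sum_i\phi_i\frac{m_i}{a_i}+o(1),\qquad\ell\bar u_m(x_i)=\frac{m_i}{a_i}+o(1),\label{eqn:eq1}\\
\int(\LL\phi_i)\bar u_m=(Am)_i-m_i+o(1),\qquad\int\phi_i\phi_j\bar u_m=o(1)\quad\text{for }i\ne j.\label{eqn:eq2}
\end{gather}
For bounded $\psi$ with $\int|\psi|\le2\ell$, put $\tilde\psi=\psi-\sum_i\phi_i\,\tilde p_i^{-1}\int\psi\phi_i\varpi$. Then $|\tilde\psi-\psi|\le C$ and
\begin{equation}\label{eqn:tilde}
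\la\tilde\psi,\mu\ra=\la\psi,\mu\ra-\int\psi\,\bar u_{m(\mu)}.
\end{equation}

\begin{lem}\label{lem:one}
Uniformly over $t\le T$ and bounded measurable families $(\psi_s)$ with $\int|\psi_s|\le2\ell$, the variable $Z=\int_0^t\tilde\psi_s(Y_s)\D s$ satisfies
$$|\E_xZ|\le o(1)(1+|x|).$$
If $E=[-1,1]$, then also $\sup_x|\E_x\e^{\vartheta Z}-1|\to0$ as $\ell\to0$ for each fixed $\vartheta>0$, with the same uniformity.
\end{lem}

\begin{proof}
The semigroup is self-adjoint on $L^2(\varpi)$, with Dirichlet form $\EE(f)=\frac12\int(f')^2\varpi$. By Cauchy--Schwarz, $|f(x)-f(x')|^2\le\EE(f)\,|\int_x^{x'}2/\varpi|$. With \eqref{eqn:res} and \eqref{eqn:off}, this yields
$$
\sup_If^2\le C\Big(\EE(f)+\int f^2\varpi\Big),\qquad\varpi\phi_i\,|f-f(x_i)|\le C\sqrt{\EE(f)}\,\big(\e^{-|x-x_i|/(\ell a_i)}+\ell\1_I\big).
$$
Integrating the second bound shows that $f_i=\tilde p_i^{-1}\int f\phi_i\varpi$ is within $C\ell\sqrt{\EE(f)}$ of $f(x_i)$. Since $\varpi\le C/\ell$, we obtain
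$$
\Big|\int\tilde\psi_sf\varpi\Big|=\Big|\sum_i\int\psi_s\,\varpi\phi_i\,(f-f_i)\Big|\le C\ell\sqrt{\EE(f)}.
$$
Thus $\|(1-\LL)^{-1/2}\tilde\psi_s\|_{L^2(\varpi)}\le C\ell$. The spectral theorem and the bound on $\sup_If^2$ give
$$\sup_I|P_s\tilde\psi_s|\le C\ell\sup_{\lambda\ge0}(1+\lambda)\e^{-\lambda s}\le C\ell(1+1/s).$$
On the other hand, \eqref{eqn:heat} gives
\begin{equation}\label{eqn:crude}
P_r|\tilde\psi_s|\le C(1+\ell r^{-1/2}),\qquad r>0.
\end{equation}
Using \eqref{eqn:crude} up to time $\ell$ and the previous bound afterwards, we get $|\E_xZ|\le C\ell\log\frac1\ell$ for $x\in I$.

Outside $I$, the drift points toward $I$ and has size at least $1/(C\ell)$. So the hitting time $\tau_I$ has mean at most $C\ell|x|$. By the Markov property at time $s/2$ and \eqref{eqn:crude},
$$
\E_x\int_0^{t\wedge\tau_I}|\tilde\psi_s(Y_s)|\D s\le C\int_0^T\p_x(\tau_I>s/2)(1+\ell s^{-1/2})\D s\le C\ell(1+|x|).
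$$
The strong Markov property at $\tau_I$ now proves the first claim.

On the interval, the Markov property, the first claim and \eqref{eqn:crude} give $\E_xZ^2\le o(1)\,\E_x\int_0^t|\tilde\psi_s(Y_s)|\D s=o(1)$. By \eqref{eqn:crude} and Khasminskii's lemma, applied on finitely many short time intervals, $\E_x\e^{2\vartheta|Z|}$ is bounded uniformly in $\ell$. The second claim follows from $|\e^{\vartheta Z}-1|\le\vartheta|Z|\e^{\vartheta|Z|}$ and Cauchy--Schwarz.
\end{proof}

For the particle system, let $u_t(x)$ be $\eps^{-1}$ times the $\mu_t$-mass of the cell containing $x$. In both settings of Proposition~\ref{prop:wells}, $\beta_t$ is then carried by the maximizers of $u_t$ for a.e.~$t$. Put
$$e_t=\ell\,\|u_t-\bar u_{m(\mu_t)}\|_\infty.$$

\begin{lem}\label{lem:loceq}
Let $\eta'>0$ and let $\ell$ be sufficiently small. In the setting of Proposition~\ref{prop:wells}(a), $\int_s^{s+T}e_t\,\D t\le\eta'$ for all $s$. In the setting of Proposition~\ref{prop:wells}(b), $\p^\xi(\int_0^Te_t\,\D t>\eta')\le\e^{-n}$.
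\end{lem}

\begin{proof}
We start with the PDE. For small $\ell$, the function $\Psi(x)=\cosh((|x|-1)_+)$ satisfies $\LL\Psi\le3-2\Psi$. By mollification and cutoff, using $\mu_t\le\e^t\mu_0P_t$, the weak formulation extends to the test functions $\Psi$ and $\phi_i$. It gives
$$\tfrac{\D}{\D t}\la\Psi,\mu_t\ra+\la\Psi,\beta_t\ra\le3-\la\Psi,\mu_t\ra.$$
Hence $\la\Psi,\mu_s\ra\le3$ and $\int_s^{s+T}\la\Psi,\beta_t\ra\D t\le3+3T$ for all $s$.

Let $(\psi_t)$ be as in Lemma~\ref{lem:one}, and put $f_r=\int_r^{s+T}P_{t-r}\tilde\psi_t\,\D t$. That lemma gives $|f_r|\le o(1)\Psi$. By \eqref{eqn:Duhamel},
$$
\int_s^{s+T}\la\tilde\psi_t,\mu_t\ra\D t=\la f_s,\mu_s\ra+\int_s^{s+T}\la f_r,\mu_r-\beta_r\ra\D r=o(1).
$$
By \eqref{eqn:tilde}, $e_t$ is the supremum of $\la\tilde\psi,\mu_t\ra$ over a countable set of bounded $\psi$ with $\int|\psi|\le\ell$. We choose $\psi_t$ optimally from a finite subset and let the subset increase. This proves the first claim.

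We turn to the particle system. Suppose that $F_t(x)$ is bounded above and away from zero, that $\varphi_t(x)$ is bounded, and that $F_t(Y_t)\exp\int^t\varphi_r(Y_r)\D r$ is a martingale from every starting time and point. An event multiplies $\prod_iF_t(X_i)$ by $F_t(\text{parent})/F_t(\text{victim})$. Therefore
\begin{equation}\label{eqn:mart}
\prod_{i=1}^n\frac{F_t(X_i(t))}{F_0(X_i(0))}\,\exp\Big(n\int_0^t\big[\la\varphi_r,\mu_r\ra+1-\la F_r,\mu_r^\xi\ra\la1/F_r,\beta_r\ra\big]\D r\Big)
\end{equation}
is a $\p^\xi$-martingale of mean one.

For a deterministic family $(\psi_t)$, take $\varphi_t=\vartheta\tilde\psi_t$ with $\vartheta=6(1+T)/\eta'$, and $F_t(x)=\E_x\exp\int_0^{T-t}\varphi_{t+r}(Y_r)\D r$. By Lemma~\ref{lem:one}, $\frac12\le F\le2$ for small $\ell$. Hence $\E^\xi\exp(n\vartheta\int_0^T\la\tilde\psi_t,\mu_t\ra\D t)\le2^n\e^{3nT}$, and so
\begin{equation}\label{eqn:fixed}
\p^\xi\Big(\int_0^T\la\tilde\psi_t,\mu_t\ra\D t>\frac{\eta'}2\Big)\le\e^{-2n}.
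\end{equation}

For each cell $Q$, choose Lipschitz functions $0\le\psi_Q^-\le\ell\eps^{-1}\1_Q\le\psi_Q^+$ with $\int(\psi_Q^+-\psi_Q^-)\le\ell^2$. Let $\FF$ be the finite set of all $\psi_Q^+$ and $-\psi_Q^-$. By \eqref{eqn:tilde}, the bounds on $\bar u_m$ and $\bar u_m'$, and $\eps\le\ell^2$,
$$e_t\le\max_{\psi\in\FF}\la\tilde\psi,\mu_t\ra+C\ell.$$
Divide $[0,T]$ into intervals of length $\tau$. For $\psi\in\FF$ the function $\tilde\psi$ is Lipschitz. So the oscillation of $\la\tilde\psi,\mu_t\ra$ on one of these intervals is at most
$$C_{\ell,\eps}\Big(\tau+\frac1n\sum_i\osc W_i+\frac1n\#\{\text{events}\}\Big),$$
where $W_i$ are the driving Brownian motions. By the exponential Chebyshev inequality, we can fix $\tau=\tau(\ell,\eps)$ such that this exceeds $\eta'/(8T)$ with probability at most $\e^{-2n}$.

Outside these exceptional events, $\int_0^Te_t\,\D t\le\int_0^T\la\tilde\psi_t,\mu_t\ra\D t+\eta'/2$ for some $\FF$-valued family that is constant on each interval. The number of such families does not depend on $n$. A union bound and \eqref{eqn:fixed} complete the proof.
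\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:wells}]
We apply Lemma~\ref{lem:approx} to $\tilde m(t)=m(\mu_t)$ and $\tilde\beta(t)=m(\beta_t)$. It suffices to verify its hypotheses with a tolerance $\eta_1$ depending only on $(a,T,\eta)$. Put
$$
D_i(t)=\tilde m_i(t)-\tilde m_i(0)-\int_0^t\big(\la\LL\phi_i,\mu_r\ra+\la\phi_i,\mu_r^\xi\ra-\tilde\beta_i(r)\big)\D r.
$$
For the PDE, $\xi=0$ and $D_i=0$. For the particle system, use \eqref{eqn:mart} with $F=1+\vartheta\phi_i$ and $\varphi=-\LL F/F$, where $|\vartheta|\le\frac12$. The logarithm of the martingale is $n(\vartheta D_i(t)+O(\vartheta^2))$. By \eqref{eqn:Lsigma}, the implied constant depends only on $a$ and $T$. Doob's inequality, with small $\vartheta$ of either sign, gives
$$\p^\xi\Big(\sup_{t\le T}|D(t)|>\frac{\eta_1}2\Big)\le2(N+1)\e^{-2cn}$$
for some $c=c(a,T,\eta)\in(0,\frac12]$.

Let $f$ be $\LL\phi_i$, or $\phi_i\phi_j$ with $i\ne j$. Then $f$ has total variation at most $C$, and $\int|f|\le C\ell$ by \eqref{eqn:res}--\eqref{eqn:off}. Replacing $\mu_t$ by $u_t\,\D x$ changes $\la f,\mu_t\ra$ by at most $C\eps\|u_t\|_\infty$. Hence
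$$\Big|\la f,\mu_t\ra-\int f\bar u_{\tilde m(t)}\Big|\le C(e_t+\ell).$$
Also $|\la\phi_i,\mu_t^\xi\ra-\tilde m_i-\underline{\tilde m}\,\xi_i|\le\sum_{j\ne i}\la\phi_i\phi_j,\mu_t\ra$ for a.e.~$t$. By \eqref{eqn:eq2}, the first quantity in Lemma~\ref{lem:approx} is therefore at most $\sup|D|+C\int e_t\,\D t+o(1)$.

If $x$ maximizes $u_t$, then \eqref{eqn:eq1} gives
$$
\sum_i\phi_i(x)\frac{\tilde m_i}{a_i}\ge\ell u_t(x)-e_t-o(1)\ge\max_i\ell u_t(x_i)-e_t-o(1)\ge h(\tilde m)-2e_t-o(1).
$$
Integrating against $\beta_t(\D x)\D t$ bounds the second quantity in Lemma~\ref{lem:approx} by $2\int e_t\,\D t+o(1)$. Lemma~\ref{lem:loceq} with small $\eta'$ now proves (b). The same argument on $[s,s+T]$ proves (a).
\end{proof}

Convolving $b$ with a mollifier of width $\ell^2$ multiplies $\varpi$ by $1+O(\ell)$ and preserves the bound $|b|\le C/\ell$. After enlarging $I$ by $\ell^2$, the estimates above hold as before. This is why the drifts in our theorems may be taken smooth.

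\section{A Compartment Model That Follows a Given Flow}\label{sec:network}

We return to the field $V$ and the window length $T$ of Theorem~\ref{thm:1}. Suppose that we are given $\delta,\omega,K$, a compartment model, and a set $\Sigma$ of compartments. Define
\begin{gather*}
\dev(m)=\dev\big(\tau\mapsto(\Phi_{K\tau}m)_N\big),\qquad\Delta_+=\Big\{m\in\Delta:m_i\ge\frac{a_i}{2|a|}\text{ for all }i\in\Sigma\Big\},\\
\cA=\{m\in\Delta_+:\dev(\Phi_tm)\le\delta\text{ for all }t\ge0\}.
\end{gather*}
The function $\dev$ is continuous on $\Delta$. By \eqref{eqn:small}, if $q_i^++q_i^-<1$, then
\begin{equation}\label{eqn:persist}
(\Phi_tm)_i\ge\min\big\{\e^{(1-q_i^+-q_i^-)t}m_i,\ a_i/|a|\big\}.
\end{equation}
If this applies to all $i\in\Sigma$, the compact sets $\Delta_+$ and $\cA$ are forward invariant.

\begin{prop}\label{prop:network}
There is an $\alpha=\alpha(V)>0$ such that, for all $\delta\in(0,\alpha/20]$ and $T\ge1$, there exist $\omega\ge1/\delta$, $K>0$, a compartment model with $q^-=0$ and $q^+\le2$, and a set $\Sigma$ on which $q^+<1$, with the following properties.
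\begin{itemize}
\item[(i)] There is a continuous map $y\mapsto m^y$ from $\Ball$ to $\cA$ with $|(\Phi_{K\tau}m^y)_N-S_{y,0}(\tau)|\le\delta$ for $\tau\le T$.
\item[(ii)] If $m:\R\to\Delta_+$ is a solution with $\dev(m(t))\le2\delta$ for all $t<0$, then $m(0)\in\cA$.
\item[(iii)] For all $m\in\Delta_+$ and $\delta'>0$, there are a control with $\int_0^\infty|\xi|\D t\le\delta'$ and a time $t\in\N$ such that $\dist(\Phi^\xi_tm,\cA)<\delta'$.
\end{itemize}
\end{prop}

The construction has three parameters, chosen in this order: $\eta$ small, $\kappa$ small and $L$ large. Constants $C_0$ depend only on $V$ and $T$. Constants $C$, and those implied by $O(\cdot)$, may also depend on $\eta$, but not on $\kappa$, $L$ or the solution under consideration.

\subsection*{The feedback}

Let $\omega_j=(2j+1)\pi$ for $0\le j\le k$. We write $z\in\mathbb C^{k+1}$ as
$$z_0=\alpha\rho\,\e^{\I\theta},\qquad z_j=\alpha\zeta_j\e^{\I(2j+1)\theta}\quad(j\ge1),$$
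with $\rho\ge0$ and $\zeta\in\mathbb C^k$. Let $\pr$ be the nearest-point projection onto $\Ball$, and put $\tilde V(y)=\pr y+V(\pr y)$. Let $\chi$ be a Lipschitz function equal to $0$ on $[0,\frac12]$ and to $1$ on $[\frac34,\infty)$. Define $U:\mathbb C^{k+1}\to\mathbb C^{k+1}$ by
$$
U_0(z)=\alpha\min\{2\rho,1\}\e^{\I\theta},\qquad U_j(z)=\alpha\chi(\rho)\tilde V_j(\re\zeta)\e^{\I(2j+1)\theta}\quad(j\ge1).
$$
The map $U$ is bounded, and Lipschitz on bounded sets. It commutes with the rotations $(z_j)\mapsto(\e^{\I\omega_jt}z_j)$; taking $t=1$ shows that it is odd. For $|z_0|\le\alpha/2$ it equals $(2z_0,0,\dots,0)$. We fix $\alpha$ so small that
\begin{equation}\label{eqn:alpha}
\sum_j\omega_j\big(\alpha+\sup|U_j|\big)\le\tfrac1{10}.
\end{equation}

For a positive continuous $f$ on $[0,2]$, put $\bar f=\int_0^2f$ and $\hat f_j=\int_0^2f(r)\e^{\I\omega_jr}\D r$. Define
$$
F(f)=-\bar f\,\re\sum_j(1+\I\omega_j)U_j(\hat f/\bar f),\qquad F_{\rm lin}(f)=-2\re\big((1+\I\pi)\hat f_0\big).
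$$
Since $|\hat f_0|\le\osc f$ and $\bar f\ge2\min f$, these functionals agree when $\max f\le(1+\alpha)\min f$.

Let $\KK$ be the set of $2$-Lipschitz functions $f:[0,2]\to[\frac15,1]$. A \emph{minimum functional} is a map $f\mapsto\min_lc_lf(r_l)$ with finitely many points $r_l\in[0,2]$ and pairwise distinct coefficients $c_l\in(0,\frac1{10}]$.

\begin{lem}\label{lem:min}
There is a finite linear combination $F_\eta$ of minimum functionals such that $|F-F_{\rm lin}-F_\eta|\le\eta$ on $\KK$, and $F_\eta(f)=0$ whenever $\max f\le(1+\frac\alpha2)\min f$.
\end{lem}

\begin{proof}
Replace the integrals in $F-F_{\rm lin}$ by Riemann sums at the points $r_l=2l/p$, $1\le l\le p$. For large $p$ the error on $\KK$ is at most $\eta/2$. The result is $\Gamma(f(r_1),\dots,f(r_p))$, where $\Gamma$ is continuous and homogeneous of degree one on $(0,\infty)^p$, and vanishes where $\max_lx_l\le(1+\alpha)\min_lx_l$.

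Choose $\chi_1\in\CC_c((0,\infty))$ with $\int\chi_1(v)\D v/v=1$, and $\chi_2\in\CC_c(\R)$ equal to $1$ on $[1,5]$. The function $\varphi(x)=\Gamma(x)\chi_1(x_1)\chi_2(\max_lx_l/\min_lx_l)$ has compact support in $(0,\infty)^p$, and
$$\Gamma(x)=\int_0^\infty\varphi(x/t)\D t,\qquad x\in[\tfrac15,1]^p.$$
Replace $\varphi$ by the step function that samples it on a fine rectangular grid, using disjoint sets of grid values for different coordinates. Only a bounded range of $t$ contributes, so the integral changes by at most $\eta/2$ if the grid is fine enough. The step function is supported near the support of $\varphi$, so it vanishes where $\max_lx_l\le(1+\frac\alpha2)\min_lx_l$.

The indicator of a box is a signed sum of indicators of orthants, and
$$\int_0^\infty\prod_l\1_{\{x_l/t>v_l\}}\D t=\min_l\frac{x_l}{v_l}.$$
The $v_l$ are distinct. Pulling out a constant factor makes all coefficients at most $\frac1{10}$.
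\end{proof}

We add to $F_\eta$ a Riemann sum for $F_{\rm lin}$ of mesh at most $\kappa$. The result can be written as
$$
F^\kappa(f)=\sum_\nu(-1)^{o_\nu}\gamma_\nu\min_lc_{\nu l}f(r_{\nu l}),\qquad o_\nu\in\{0,1\},\quad\gamma_\nu>0,\quad\sum_\nu\gamma_\nu\le C.
$$
The minima with more than one term do not depend on $\kappa$. On $\KK$ we have
\begin{equation}\label{eqn:Fk}
|F^\kappa(f)-F(f)|\le\eta\1_{\{\osc f>\alpha/10\}}+C\kappa.
\end{equation}
Masses cannot be negative, so we will realize a minus sign by an extra unit of delay. Put $d_{\nu l}=r_{\nu l}+o_\nu$.

\subsection*{The model}

Let $\gamma=1-\kappa$ and $\lambda=\lceil\kappa^{-4}\rceil$. A \emph{row} is a block of consecutive compartments, consisting of a source (index $0$), stages $1,\dots,p$ and a sink. Each stage has a speed $\lambda_i\in\{1,\lambda\}$ and a ceiling $c_i\in(0,4]$. The rate $q^+$ is $1-1/L$ at the source, $1+\lambda_i/L$ at stage $i$, and $0$ at the sink. All rates $q^-$ vanish.

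A row has a prescribed weight $w_p$. We define $w_{p-1},\dots,w_0$ by $Lq^+_{i-1}w_{i-1}=\lambda_iw_i$. The source has capacity $w_0$, and stage $i$ has capacity $c_iw_i$. The model is a concatenation of the following rows.
\begin{itemize}
\item For each $\nu$ there is an \emph{auxiliary row} of weight $\kappa\gamma_\nu$. Order its delays as $d_{\nu1}\ge\dots\ge d_{\nu P}$, and put $d_{\nu,P+1}=0$. For $l=1,\dots,P$ in turn, the row has a stage of speed $\lambda$ and ceiling $c_{\nu l}$, called a \emph{gate}, followed by $\lfloor\lambda(d_{\nu l}-d_{\nu,l+1})\rfloor$ stages of speed $\lambda$ and ceiling $4$. Then comes a last stage of speed $1$ and ceiling $4$. The sink has capacity $1/L$.
\item The rightmost row is the \emph{main row}. It has weight $\gamma$ and $\lambda$ stages, all of speed $\lambda$ and ceiling $4$. Its sink is compartment $N$ and has capacity $1$.
\end{itemize}
Let $\Sigma$ be the set of all sources and sinks. The weight of a sink is defined to be its capacity. For large $L$, all compartments other than $N$ and the last stages have total weight at most $\kappa^2$. In particular $4\le|a|\le6$.

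In the rest of this section, time is measured in units of $L$. The \emph{level} of a compartment is $v_i=m_i/w_i$, and we write $h(t)=h(m(t))$. By \eqref{eqn:ODE},
$$
v_0\le h,\quad\dot v_0\le v_0\quad\text{at a source},\qquad v_i\le c_ih,\quad\dot v_i\le\lambda_i(v_{i-1}-v_i)\quad\text{at a stage}.
$$
In each pair, the second inequality is an equality whenever the first is strict.

An \emph{entire trajectory} is a solution $m:\R\to\Delta_+$. Integrating from the last time of saturation shows that, along an entire trajectory, all sources have the same level $s$, and
\begin{equation}\label{eqn:levels}
s(t)=\min_{r\ge0}\e^rh(t-r),\qquad v_i(t)=\min_{r\in[0,\infty]}\Big\{\e^{-\lambda_ir}c_ih(t-r)+\int_0^r\lambda_i\e^{-\lambda_ir'}v_{i-1}(t-r')\D r'\Big\}.
\end{equation}
A source does have a last time of saturation, because its mass is bounded below.

We also need trajectories with a prescribed past. For $y\in\Ball$, let $z^y=\alpha(1,y)$ and
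$$h(t)=\tfrac12+\re\sum_j\e^{\I\omega_jt}z^y_j,\qquad t\le0.$$
For $t\le0$, give all sources and sinks the level $h$, and define the levels of the stages by \eqref{eqn:levels}. By \eqref{eqn:alpha}, $|h-\frac12|$ and $|\dot h|$ are at most $\frac1{10}$. So the main row stays below its ceilings, and its last stage has level $g*h$. Here $g$ is the Gamma density with mean $1$ and variance $1/\lambda$. The total mass at time $0$ is thus $h(0)+h(-1)+O(\kappa)=1+O(\kappa)$.

Divide $h$ and all levels by this number. The state at time $0$ is then a point $m^y\in\Delta_+$ that depends continuously on $y$. We continue from it by \eqref{eqn:ODE}, and call the result a \emph{prepared trajectory}. It satisfies \eqref{eqn:levels} for all $t\in\R$. We put $\TT=\R$ for an entire trajectory and $\TT=[0,\infty)$ for a prepared one.

For either kind of trajectory, let $R$ be the mass outside compartment $N$ and the last stage of the main row. Define
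$$
M(t)=\sum_\nu\gamma_\nu\min_lc_{\nu l}h(t-d_{\nu l}),\qquad G(t)=\int_0^\infty\e^{-r}M(t-r)\D r.
$$

\begin{lem}\label{lem:apriori}
Along every trajectory, all sinks have level $h$, and all stages have level at most $\frac34$. The functions $s$ and $h$ are $2$-Lipschitz, and
$$\tfrac15\le s\le h\le1,\qquad h-s\le C\kappa,\qquad R=\kappa G+O(\kappa^2).$$
On $\TT$ we have
\begin{align}
h&=1-\gamma\,g*s-R,\label{eqn:mass}\\
\dot h&\le h-\kappa+\osc R+2\Lip R+C\kappa^2\quad\text{a.e.}\label{eqn:slope}
\end{align}
\end{lem}

\begin{proof}
On the prescribed past of a prepared trajectory, all the bounds on $h$, $s$ and their derivatives obtained below are evident. So we argue on $\TT$. Let $\cS(t)$ be the set of saturated compartments. For a.e.~$t$, we have $\dot m_i=a_i\dot h$ for $i\in\cS(t)$, and $\dot m_i=L(Am)_i$ otherwise. Hence
\begin{equation}\label{eqn:hdot}
\dot h\sum_{i\in\cS(t)}a_i=L\Big(\sum_{i\in\cS(t)}(Am)_i-1\Big)=-L\sum_{i\notin\cS(t)}(Am)_i.
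\end{equation}

\emph{Sinks.} While $h\le2$, the sources and stages contribute at most $C\lambda/L$ to $\sum_{i\ne N}|(Am)_i|$, and the auxiliary sinks contribute at most $C\kappa$. By \eqref{eqn:hdot}, $h$ therefore decreases while $m_N<h\le2$. On the other hand, $\dot m_N\ge Lm_N$ while $m_N<h$. Since $m_N$ is bounded below, any component of the open set $\{m_N<h\}$ has a finite left endpoint, at which $h=m_N\le1$. Just after this point $h$ decreases and $m_N$ increases, which is impossible. So $h=m_N\le1$.

Since $(Am)_i\ge0$ at sinks and $a_N=1$, \eqref{eqn:hdot} now gives $\dot h\le C\lambda$. As $h\ge\frac16$, this is at most $Lh/2$ for large $L$. If an auxiliary sink has level $v<h$, then $\log(v/h)$ increases at rate at least $L/2$. Going backward in time, this contradicts either the definition of $\Delta_+$ or saturation at time $0$.

\emph{Levels.} We have $s(t-r)\ge\e^{-r}s(t)$ and $s\le h$. By \eqref{eqn:levels} and induction, $v_i\ge(1+1/\lambda)^{-i}s$ on the main row. Hence $1\ge h+\gamma s/\e\ge(1+\gamma/\e)s$, which gives $s\le\frac34$. Taking $r=\infty$ in \eqref{eqn:levels} bounds the levels of all stages by $\frac34$. So $h\ge\frac14-C\kappa\ge\frac15$, and then $s\ge\frac15$. Since $4h>\frac34$, stages of ceiling $4$ are never saturated and obey their linear equations. This proves \eqref{eqn:mass}.

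\emph{Slopes.} Let $\Lambda=\Lip R$. Differentiating \eqref{eqn:mass} and using $\dot s\le s$ gives
$$\dot h\ge h-1+R-\Lambda.$$
For a.e.~$t$, either $\dot s=s$, or $s=h$ and $\dot s=\dot h$. In both cases $\dot s\ge s-1+R-\Lambda$. Differentiating \eqref{eqn:mass} with this lower bound gives
$$
\dot h\le-\gamma\,g*s+\gamma(1-\inf R)+2\Lambda=h-\kappa+R-\gamma\inf R+2\Lambda.
$$
Since $0\le R\le C\kappa$, this is \eqref{eqn:slope}.

By \eqref{eqn:levels}, $\Lip v_i\le\max\{\Lip v_{i-1},4\Lip h\}$. Also $\Lip s\le\max\{1,\Lip h\}$. Therefore $\Lambda\le C\kappa(1+\Lip h)$. The two bounds on $\dot h$ then give $\Lip h\le1+C\kappa(1+\Lip h)$. As $\Lip h$ is finite, we conclude that $\Lip h\le2$ and $\Lambda\le C\kappa$.

On a component of $\{s<h\}$ we have $\dot s=s$, so its length is at most $\log5$. On that component, \eqref{eqn:slope} gives $\frac{\D}{\D t}(h-s)\le h-s+C\kappa$. Hence $h-s\le C\kappa$.

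\emph{Auxiliary rows.} All levels are $8$-Lipschitz. By \eqref{eqn:levels}, the level of a gate is $\min\{v_{i-1},c_ih\}+O(1/\lambda)$. A run of $\lfloor\lambda d\rfloor$ unsaturated stages of speed $\lambda$, with $d\le3$, delays its input by $d$ up to an error $O(\lambda^{-1/2})$. The number of gates in a row is bounded, and $c_{\nu l}h\le\frac1{10}<s$. So the input to the last stage of row $\nu$ is $\min_lc_{\nu l}h(t-d_{\nu l})+O(\kappa^2)$. The last stage convolves this with $\e^{-r}$. Summing over $\nu$ gives $R=\kappa G+O(\kappa^2)$.
\end{proof}

\subsection*{The slow dynamics}

\begin{lem}\label{lem:avg}
For every trajectory there is a Lipschitz function $z:\R\to\mathbb C^{k+1}$ with $|z|\le C_0$, equal to $z^y$ at time $0$ in the prepared case, such that
$$
\Big|h(t)-\tfrac12-\re\sum_j\e^{\I\omega_jt}z_j(t)\Big|\le\eta+C\kappa\quad\text{on }\R,\qquad|\kappa^{-1}\dot z+z-U(z)|\le C_0\eta+C\kappa\quad\text{on }\TT.
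$$
If $\osc h\le\alpha/10$, the same $z$ satisfies these bounds without the terms $\eta$ and $C_0\eta$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:apriori},
\begin{equation}\label{eqn:delay}
h(t)+\gamma s(t-1)=1-\kappa G(t)+O(\kappa^2),\qquad t\in\TT.
\end{equation}
Consequently $h(t)+h(t-1)=1+O(\kappa)$, which also holds on a prescribed past. So $h$, $M$ and $G$ are $2$-periodic up to $O(\kappa)$.

Put $h_t(r)=h(t-r)$, which defines an element of $\KK$, and
$$\hat z_j(t)=\int_{t-2}^th(r)\e^{-\I\omega_jr}\D r.$$
Then $\bar h_t=1+O(\kappa)$, $(\hat h_t)_j=\e^{\I\omega_jt}\hat z_j(t)$ and $\frac{\D}{\D t}\hat z=O(\kappa)$. Since $U$ commutes with the rotations,
$$
F(h_t)=-\re\sum_j(1+\I\omega_j)\e^{\I\omega_jt}U_j(\hat z(t))+O(\kappa)=-F(h_{t-1})+O(\kappa).
$$
By the choice of the delays and approximate periodicity,
$$M(t)-M(t-1)=F^\kappa(h_t)-F^\kappa(h_{t-1})+O(\kappa).$$
We insert \eqref{eqn:Fk} and convolve with $\e^{-r}$, which cancels the factors $1+\I\omega_j$. This gives
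\begin{equation}\label{eqn:odd}
\Big|\frac{G(t)-G(t-1)}2+\re\sum_j\e^{\I\omega_jt}U_j(\hat z(t))\Big|\le\eta+C\kappa.
\end{equation}

Define $z$ on $\TT$ by $\dot z=\kappa(U(\hat z)-z)$. For an entire trajectory, take the bounded solution. For a prepared one, take $z=z^y$ on $(-\infty,0]$. In both cases $|z_j|\le\alpha+\sup|U_j|$. We compare $h$ with
$$
H(t)=\frac1{1+\gamma}+\re\sum_j\e^{\I\omega_jt}z_j(t)-\frac\kappa4\big(G(t)+G(t-1)\big).
$$
By \eqref{eqn:alpha}, $\Lip H\le\frac15$. If $t-1\in\TT$, then $z(t)-\gamma z(t-1)=\kappa U(\hat z(t))+O(\kappa^2)$. With \eqref{eqn:odd}, this yields
$$|H(t)+\gamma H(t-1)-1+\kappa G(t)|\le\kappa(\eta+C\kappa).$$
Let $B=\sup_\R|h-H|$. We have $s\le h\le H+B$. For the minimizing $r$ in \eqref{eqn:levels}, we also have
$$s(t)\ge h(t-r)+\tfrac r5\ge H(t-r)+\tfrac r5-B\ge H(t)-B.$$
Thus $|s-H|\le B$. Comparison with \eqref{eqn:delay} gives
$$|h(t)-H(t)|\le(1-\kappa)B+\kappa(\eta+C\kappa),\qquad t-1\in\TT.$$
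For a prepared trajectory, $|h-H|\le C\kappa$ on $(-\infty,0]$ by construction. The same holds on $[0,1]$, because $h(t)+h(t-1)$ and $H(t)+H(t-1)$ are both $1+O(\kappa)$. In all cases $B\le\eta+C\kappa$, which is the first bound.

The first bound implies $|\hat z-z|\le C_0\eta+C\kappa$, and the second bound follows. The term $\eta$ entered only through \eqref{eqn:Fk}, which proves the last claim.
\end{proof}

Call an entire trajectory \emph{quiet} if $\osc h\le\sqrt\kappa$. Lemma~\ref{lem:avg} is too coarse to exclude a small attractor made of quiet trajectories, and such an attractor could capture the particle system. We exclude it by an exact computation.

\begin{lem}\label{lem:quiet}
Let $m^*$ be quiet. There are controls supported in $[0,1]$, with arbitrarily small supremum norm, that steer $m^*(0)$ at time $1$ to a point on an entire trajectory that is not quiet.
\end{lem}

\begin{proof}
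Consider any quiet trajectory. Within a row, put $\bar c_i=\min\{1,c_1,\dots,c_i\}$. By \eqref{eqn:levels},
$$\bar c_i\inf h\le v_i\le\bar c_i\sup h.$$
The last stage of an auxiliary row has speed $1$, so its level has derivative $O(\sqrt\kappa)$. Hence $\osc R+\Lip R\le C\kappa^{3/2}$. By \eqref{eqn:slope}, $\dot h\le h-\kappa/2$, and so $s=h$.

Let $\cS$ consist of the sources, the sinks, and the gates with $c_i<\bar c_{i-1}$. The ceilings of the gates in a row are distinct and do not depend on $\kappa$. Therefore a gate in $\cS$ satisfies $\lambda(v_{i-1}-c_ih)-c_i\dot h\ge1$. If it were ever unsaturated, $c_ih-v_i$ would be unbounded backward in time. So all compartments in $\cS$ are permanently saturated, with removal rates bounded away from zero. At every other stage, $c_ih-v_i$ is bounded away from zero.

Consequently, every quiet trajectory solves
\begin{equation}\label{eqn:lin}
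\sum_im_i=1,\qquad m_i=a_im_N\quad(i\in\cS),\qquad\dot m_i=L(Am)_i\quad(i\notin\cS).
\end{equation}
This is a closed affine differential equation for $(m_i)_{i\notin\cS}$. Conversely, by the strict inequalities just noted, a solution of \eqref{eqn:lin} solves \eqref{eqn:ODE} on any interval on which it is sufficiently close to $m^*$.

We look for a solution of the homogeneous version of \eqref{eqn:lin} with $m_N=\e^{\sigma t}$. A stage outside $\cS$ multiplies the level of its predecessor by $\lambda_i/(\lambda_i+\sigma)$. Let $c_\nu$ be the lowest ceiling in row $\nu$, and let $d_\nu=r_\nu+o_\nu$ be the delay of that gate. The total mass is $\Xi(\sigma)\e^{\sigma t}$, where $\Xi$ is holomorphic for $|\sigma-\I\pi|<1$ and
$$
\Xi(\sigma)=1+\gamma\e^{-\sigma}+\frac\kappa{1+\sigma}\sum_\nu\gamma_\nu c_\nu\e^{-\sigma d_\nu}+O(\kappa^2).
$$
Near the constant function $1$, the functional $F^\kappa$ equals $f\mapsto\sum_\nu(-1)^{o_\nu}\gamma_\nu c_\nu f(r_\nu)$. By Lemma~\ref{lem:min}, it also equals the Riemann sum for $F_{\rm lin}$ there. These two linear functionals therefore coincide. Evaluating their complexifications at $f(r)=\e^{-\I\pi r}$ gives
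$$\sum_\nu\gamma_\nu c_\nu\e^{-\I\pi d_\nu}=-2(1+\I\pi)+O(\kappa).$$
Hence $\Xi(\I\pi+\kappa x)=\kappa(x-1)+O(\kappa^2)$ for complex $x$ with $|x-1|\le\frac12$. By Rouch\'e's theorem, $\Xi$ has a zero $\sigma$ with $\re\sigma>0$. Let $\mathbf e(t)$ be the real part of the corresponding homogeneous solution.

For small $\vartheta>0$, the function $m^*+\vartheta\mathbf e$ solves \eqref{eqn:ODE} on $(-\infty,1]$ and takes values in $\Delta_+$. Continue it to an entire trajectory. If that trajectory were quiet, it would solve \eqref{eqn:lin} on $\R$. It would then equal $m^*+\vartheta\mathbf e$ for all time, and this function is unbounded. So it is not quiet.

Finally, $m(t)=m^*(t)+\vartheta t\,\mathbf e(t)$ solves \eqref{eqn:ODE} on $[0,1]$ with the control $\xi=\vartheta\mathbf e/(L\underline m)$. All coordinates of $m^*$ are bounded away from zero, so this control tends to zero with $\vartheta$.
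\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:network}]
Take $\omega=\pi/\kappa$ and $K=L/\kappa$, so that $\tau=\kappa t$ in the present time units. Let $\kappa$ be so small that $\omega\ge1/\delta$ and that the terms $C\kappa$ in Lemma~\ref{lem:avg} are at most $\eta$. We rewrite the equation for $z$ in the coordinates $(\rho,\theta,\zeta)$, with primes denoting $\D/\D\tau$. For some $\eta_0=C_0\eta$,
\begin{align*}
|\rho'-\min\{\rho,1-\rho\}|&\le\eta_0,\\
|\theta'|+|\zeta'+\zeta-\tilde V(\re\zeta)|&\le\eta_0\qquad\text{while }\rho\ge\tfrac34.
\end{align*}
The field $\tilde V(y)-y$ equals $V$ on $\Ball$. Outside $\Ball$, its radial component is at most $1-|y|$. Hence $z$ cannot leave the set
$$\ZZ=\{|\rho-1|\le2\eta_0,\ |\im\zeta|\le2\eta_0,\ |\re\zeta|\le1+2\eta_0\},$$
and it enters this set within a bounded time once $\rho\ge2\eta_0$.

Suppose that $t_0\in\TT$ and $z(t_0)\in\ZZ$. Lemma~\ref{lem:avg} and Gronwall's lemma give
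$$
\sup_{\tau\le T}\big|h(t_0+\tau/\kappa)-S_{y,\,\pi t_0+\theta(t_0)}(\tau)\big|\le C_0\eta,\qquad y=\pr\re\zeta(t_0).
$$
We choose $\eta$ such that the right-hand side is at most $\delta$. Since $h=m_N$, it follows that $z(t_0)\in\ZZ$ implies $m(t_0)\in\cA$. As $z^y\in\ZZ$, this proves (i).

If $\dev(m(t))\le2\delta$ on an entire trajectory, then $|\int_t^{t+2}h(r)\e^{-\I\pi r}\D r|\ge\alpha-4\delta-C\kappa$. By Lemma~\ref{lem:avg}, $\rho(t)\ge\frac12$. Under the hypothesis of (ii), this holds for all negative $t$. So $z(0)\in\ZZ$, which proves (ii).

Next we show that an entire trajectory that never enters $\cA$ is quiet. It must have $\rho<2\eta_0$ at all times. Then $U_j(z)=0$ for $j\ge1$, so $|z|\le C_0\eta$ and $\osc h\le C_0\eta\le\alpha/10$. By the last claim of Lemma~\ref{lem:avg}, we may repeat this argument with $C\kappa$ in place of $\eta_0$. It gives $\osc h\le C\kappa\le\sqrt\kappa$.

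For (iii), use compactness to choose integers $t_l\to\infty$, in the original time units, such that $\Phi_{t_l+\cdot}\,m$ converges to an entire trajectory $m^*$. By the previous paragraph and Lemma~\ref{lem:quiet}, some control with $\int|\xi|\le\delta'$ steers $m^*(0)$ into $\cA$. We may take the arrival time to be an integer, since $\cA$ is forward invariant. For large $l$, the same control, started at time $t_l$, steers $m$ to within distance $\delta'$ of $\cA$.
\end{proof}

\section{Stability and Proof of Theorems~\ref{thm:1} and~\ref{thm:2}}\label{sec:final}

We may assume $\delta\le\alpha/20$, and it suffices to prove both theorems with $3\delta$ in place of $\delta$. Let $\Phi$ be the flow of the model in Proposition~\ref{prop:network}, in the original time units. We first show that small errors do not accumulate.

\begin{lem}\label{lem:pseudo}
There is a $\delta_0\in(0,\delta]$ with the following property. If a finite or infinite sequence $(m^l)_{l\ge0}$ in $\Delta$ satisfies $\dist(m^0,\cA)\le\delta_0$ and $|m^{l+1}-\Phi_1m^l|\le\delta_0$, then $\dev(\Phi_tm^l)\le2\delta$ for all $l$ and all $t\in[0,1]$.
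\end{lem}

\begin{proof}
For small $\delta_0$, \eqref{eqn:persist} shows that $m^l\in\Delta_+$ for $l\ge1$. Suppose that the claim fails along a sequence $\delta_0\to0$. For each member of this sequence, take a counterexample and the first index $l$ at which it fails. Along a subsequence, $m^l$ converges to a point $m^\infty$ with $\max_{t\le1}\dev(\Phi_tm^\infty)\ge2\delta$. In particular $m^\infty\notin\cA$.

If the indices $l$ stay bounded, then $m^\infty$ lies on a forward orbit of a point of $\cA$. This contradicts forward invariance. Otherwise, a diagonal argument applied to $m^{l-1},m^{l-2},\dots$ produces a solution $m:\R\to\Delta_+$ with $m(0)=m^\infty$ and $\dev(m(t))\le2\delta$ for $t<0$. This contradicts Proposition~\ref{prop:network}(ii).
\end{proof}

We now choose the drift. The order of the following steps matters.
\begin{enumerate}
\item Put $t_0=KT+1$. Let $c$ be the constant of Proposition~\ref{prop:wells} for our capacities, the horizon $t_0$ and the accuracy $\delta_0/2$.
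\item By Proposition~\ref{prop:network}(iii) and compactness, there is a $t_1\in\N$ such that each point of $\Delta_+$ can be steered to within $\delta_0/4$ of $\cA$, at an integer time at most $t_1$, by a control with $\int|\xi|\le c/16$.
\item Add $\varsigma\in(0,1/(2L))$ to all rates other than $q_0^-$ and $q_N^+$, and call the new solution maps $\tilde\Phi^\xi$. Take $\varsigma$ so small that $|\tilde\Phi_t^\xi m-\Phi_t^\xi m|\le\delta_0/4$ for all $m$, all $\xi$ and all $t\le\max\{t_0,t_1\}$.

By \eqref{eqn:small}, under $\tilde\Phi$ a positive coordinate stays positive and immediately makes its neighbors positive. By compactness, all coordinates are bounded away from zero on $\tilde\Phi_1\Delta$. Then \eqref{eqn:persist} gives a $t_2\in\N$ with $\tilde\Phi_{t_2}\Delta\subseteq\Delta_+$. Put $t_3=t_1+t_2$.
\item Let $b$ be the drift of Section~\ref{sec:wells} for the perturbed model, and let $\phi=\phi_N$. Take $\ell$ so small that $I\subset(-1,1)$ and that Proposition~\ref{prop:wells} holds with accuracy $\delta_0/2$ for both horizons $t_0$ and $t_3$. Put $\eps_0=\ell^2$.
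\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Let $u_0$ be supported in $[-1,1]$. By Proposition~\ref{prop:wells}(a) and Step~3,
\begin{equation}\label{eqn:track}
\sup_{t\le t_0}|m(\mu_{l+t})-\Phi_tm(\mu_l)|\le\delta_0
\end{equation}
for every integer $l\ge0$. If $|m(\mu_0)-m^y|\le\delta_0$, then Lemma~\ref{lem:pseudo} applies to $m^l=m(\mu_l)$. With \eqref{eqn:track}, it gives
$$\dev\big(\tau\mapsto\la\phi,\mu_{s+K\tau}\ra\big)\le3\delta,\qquad s\ge0.$$
By Proposition~\ref{prop:network}(i), \eqref{eqn:track} and uniform continuity of $\Phi$, there is a $\delta_1\in(0,\delta_0]$ such that $|m(\mu_0)-m^y|<\delta_1$ also implies $|\la\phi,\mu_{K\tau}\ra-S_{y,0}(\tau)|\le3\delta$ for $\tau\le T$.

The condition $|m(\mu_0)-m^y|<\delta_1$ is open in the weak topology. Since $\phi_i(x_i)=1$, it holds for $u_0^y=\sum_im_i^y\upsilon_i$ if each $\upsilon_i$ is a continuous probability density supported sufficiently close to $x_i$.
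\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Let $\eps\le\eps_0$ and let $n$ be large. All estimates below are uniform in the initial configuration. By Step~1, Step~3 and the Markov property, for each $l$ the particle system violates \eqref{eqn:track} with probability at most $\e^{-cn}$.

Let $\Omega_0$ be the event that $\dist(m(\mu_l),\cA)\le\delta_0$ for some integer $l\le t_3$. By Steps~2--4, there is a control with $\int|\xi|\le c/16$ and $\p^\xi(\Omega_0)\ge\frac34$. The control changes only the law of the parents. Therefore, up to time $t_3$,
$$\log\frac{\D\p^\xi}{\D\p}\le\sum_{\text{event times }t}|\xi(t)|.$$
The right-hand side has $\p^\xi$-mean at most $cn/16$. So it is at most $cn/4$ with $\p^\xi$-probability at least $\frac34$. It follows that
$$\p(\Omega_0)\ge\tfrac12\e^{-cn/4}.$$

Put $l_n=t_3\lceil\e^{cn/2}\rceil$. Consider the event that $\dist(m(\mu_l),\cA)\le\delta_0$ for some integer $l\le l_n$, and that \eqref{eqn:track} holds for all $l\le l_n$. By the Markov property, its complement has probability at most
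$$\exp\big(-\tfrac12\e^{cn/4}\big)+(l_n+1)\e^{-cn}\le\e^{-cn/3}.$$
On this event, Lemma~\ref{lem:pseudo} gives $\dev(m(\mu_{l_n}))\le2\delta$. Then \eqref{eqn:track} gives $\dev(\tau\mapsto\la\phi,\mu_{l_n+K\tau}\ra)\le3\delta$.

Under the invariant law, the process $(\mu_{l_n+t})_{t\ge0}$ has the same distribution as $(\mu_t)_{t\ge0}$. This proves the theorem, with $c/3$ in place of $c$.
\end{proof}

\begin{thebibliography}{BBNP22}

\bibitem[Aro68]{Aro68} D.~G. Aronson. Non-negative solutions of linear parabolic equations. \emph{Ann. Scuola Norm. Sup. Pisa} 22, 1968.

\bibitem[AMS26]{AMS} R.~Atar, L.~Mytnik and D.~T. Schickentanz. Trimmed branching Brownian motion with discontinuous drift. arXiv:2611.26579, 2026.

\bibitem[AMW26]{AMW} R.~Atar, L.~Mytnik and G.~Wolansky. Trimmed branching random walk and a free obstacle problem. arXiv:2601.21054, 2026.

\bibitem[BBNP22]{BBNP22} J.~Berestycki, \'E.~Brunet, J.~Nolen and S.~Penington. Brownian bees in the infinite swarm limit. \emph{Ann. Probab.} 50, 2022.

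\bibitem[BPT25]{BPT25} J.~Berestycki, S.~Penington and O.~Tough. Convergence and front position for an FKPP-type free boundary problem. arXiv:2511.23457, 2025.

\bibitem[BT24]{BT24} J.~Berestycki and O.~Tough. Selection principle for the $N$-BBM. arXiv:2407.05792, 2024.

\bibitem[Bre73]{Bre73} H.~Brezis. \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}. North-Holland, 1973.

\bibitem[DP99]{DP99} E.~N. Dancer and P.~Pol\'a\v{c}ik. Realization of vector fields and dynamics of spatially homogeneous parabolic equations. \emph{Mem. Amer. Math. Soc.} 140, no.~668, 1999.

\bibitem[ET16]{ET16} L.~C. Evans and P.~R. Tabrizian. Asymptotics for scaled Kramers--Smoluchowski equations. \emph{SIAM J. Math. Anal.} 48, 2016.

\bibitem[FM95]{FM95} T.~Faria and L.~T. Magalh\~aes. Realisation of ordinary differential equations by retarded functional differential equations in neighbourhoods of equilibrium points. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 125, 1995.

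\bibitem[FP90]{FP90} B.~Fiedler and P.~Pol\'a\v{c}ik. Complicated dynamics of scalar reaction diffusion equations with a nonlocal term. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 115, 1990.

\bibitem[FW84]{FW} M.~I. Freidlin and A.~D. Wentzell. \emph{Random Perturbations of Dynamical Systems}. Springer, 1984.

\bibitem[Goo65]{Goo65} B.~C. Goodwin. Oscillatory behavior in enzymatic control processes. \emph{Adv. Enzyme Regul.} 3, 1965.

\bibitem[LP21]{LP21} E.~Lu\c{c}on and C.~Poquet. Periodicity and longtime diffusion for mean field systems in $\R^d$. arXiv:2107.02473, 2021.

\bibitem[Mac78]{Mac78} N.~MacDonald. \emph{Time Lags in Biological Models}. Springer, 1978.

\bibitem[Mat78]{Mat78} H.~Matano. Convergence of solutions of one-dimensional semilinear parabolic equations. \emph{J. Math. Kyoto Univ.} 18, 1978.

\bibitem[Rue81]{Rue81} D.~Ruelle. Small random perturbations of dynamical systems and the definition of attractors. \emph{Comm. Math. Phys.} 82, 1981.

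\bibitem[Sch85]{Sch85} M.~Scheutzow. Noise can create periodic behavior and stabilize nonlinear diffusions. \emph{Stochastic Process. Appl.} 20, 1985.

\bibitem[Tou23]{Tou23} O.~Tough. Selection principle for the Fleming--Viot process with drift $-1$. arXiv:2306.03585, 2023.

\bibitem[Zel68]{Zel68} T.~I. Zelenyak. Stabilization of solutions of boundary value problems for a second order parabolic equation with one space variable. \emph{Differential Equations} 4, 1968.

\end{thebibliography}

\end{document}
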